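# Rellich's theorem and resolvent bounds for N-body Schrödinger operators under optimal decay conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Rellich's theorem, the Besov space limiting absorption principle, microlocal radiation bounds and Sommerfeld uniqueness for $N$-body Schrödinger operators with arbitrary compact hard cores. We assume only that the tails of the pair interactions are integrable in the quadratic form norm. For tails of size $|y|^{-1-2\delta}$, $0<\delta\le 1/2$, the radiation bounds and the Hölder continuity of the resolvent hold for every exponent $\beta<2\delta$. Adachi, Itakura, Ito and Skibsted obtained $\beta<\delta/(1+2\delta)$. Examples show that the integrability condition is optimal, and so is the threshold $2\delta$ for $\delta<1/2$. The proofs of Rellich's theorem and of the resolvent bound use first commutators only.

## 1. Results

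### 1.1 Setting

Let $X$ be a finite-dimensional Euclidean space. Let $\{X_a\}$ be a finite family of subspaces, closed under intersection and containing $X_{a_{\min}}=X$ and $X_{a_{\max}}=\{0\}$. Write $b\subset a$ if $X_b\supset X_a$. Put $X^a=X_a^\perp$ and $x=x^a+x_a$. Vector fields and $p=-i\nabla$ are split in the same way. For each $a\ne a_{\min}$ we are given:

- an open set $\Omega_a\subset X^a$ with compact complement (the hard core, possibly empty);
- a real function $U_a\in C^1(X^a)$ tending to $0$ at infinity;
- a real distribution $W_a$ on $\Omega_a$ which acts by multiplication as a compact operator $H^1_0(\Omega_a)\to H^{-1}(\Omega_a)$.

Let $\Omega=\bigcap_a(\Omega_a+X_a)$ and
$$H=\tfrac12p^2+\sum_a(U_a+W_a)(x^a),$$
with form domain $H^1_0(\Omega)$. The operator $H^a$ on $\Omega^a\subset X^a$ is defined likewise, using only the cores and potentials with $b\subset a$. In particular $H^{a_{\min}}=0$ on $\mathbb C$. The set of thresholds is $\mathcal T=\bigcup_{a\ne a_{\max}}\sigma_{\rm pp}(H^a)$, where $\sigma_{\rm pp}$ denotes the set of eigenvalues.

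The tails are measured by
$$v(t)=\sum_a\sup_{|y|\ge t}|\nabla U_a(y)|+\sum_a\sup_\phi\|W_a\phi\|_{H^{-1}(\Omega_a)},$$
where $\phi\in C_c^\infty(\Omega_a)$ is supported in $\{|y|\ge t\}$ and $\|\phi\|_{H^k}\le1$. In general $k=1$. If there are no cores and every $W_a:H^2\to L^2$ is compact, one may take $k=2$ instead. In both cases $D(H)\subset H^k$. Our only decay assumption is
$$\int_0^\infty v(t)\,dt<\infty. \tag{D}$$

Functions on $\Omega$ are extended by zero. Put $r=(1+|x|^2)^{1/2}$ and $L^2_s=r^{-s}L^2$. Let $1_j$ be the indicator of $\{2^j\le r<2^{j+1}\}$, and
$$\|f\|_{\mathcal B}=\sum_{j\ge0}2^{j/2}\|1_jf\|,\qquad \|u\|_{\mathcal B^*}=\sup_{j\ge0}2^{-j/2}\|1_ju\|.$$
The subspace $\mathcal B_0^*\subset\mathcal B^*$ is defined by $2^{-j/2}\|1_ju\|\to0$. We write $u\in H^1_{0,\rm loc}$ if $\phi u\in H_0^1(\Omega)$ for all $\phi\in C_c^\infty(X)$. Finally, $\mathcal R(z)=(H-z)^{-1}$ and $I_\pm=\{z:\operatorname{Re}z\in I,\ 0<\pm\operatorname{Im}z\le1\}$.

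### 1.2 Theorems

**Theorem 1.** Assume (D).

(a) Let $E\in\mathbb R$, and let $u\in\mathcal B_0^*\cap H^1_{0,\rm loc}$ satisfy $(H-E)u=0$ outside a bounded set. Put $\alpha_0=\sup\{\alpha\ge0:e^{\alpha|x|}u\in\mathcal B_0^*\}$. Then $E+\frac12\alpha_0^2\in\mathcal T\cup\{\infty\}$.

(b) The set $\mathcal T$ is closed. Eigenvalues of $H$, counted with multiplicity, can accumulate only at $\mathcal T$.

(c) For every compact interval $I\subset\mathbb R\setminus(\mathcal T\cup\sigma_{\rm pp}(H))$,
$$\|\mathcal R(z)f\|_{\mathcal B^*}+\|p\mathcal R(z)f\|_{\mathcal B^*}\le C\|f\|_{\mathcal B},\qquad z\in I_\pm .$$

For a real vector field $Z$ put $B_Z=\frac12(Z\cdot p+p\cdot Z)$. Call a smooth $Z$ *radial* if $Z-x/r$ and all its derivatives are $O(r^{-1})$. Then $B_Z$ is self-adjoint on $L^2(X)$. The operator $B$ of [AIIS] is the restriction of such a $B_Z$ to $L^2(\Omega)$. A *cutoff* is a real function $F$ with $F'\in C_c^\infty(\mathbb R)$. For a compact interval $I$ disjoint from $\overline{\mathcal T}$, put
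$$\gamma(I)=\sup\{\sigma>0:[\min I-\sigma^2/2,\ \max I]\cap\mathcal T=\emptyset\}.$$
Call $\vartheta:[1,\infty)\to[1,\infty)$ *admissible* if it is nondecreasing, $t^{-\beta}\vartheta(t)$ is nonincreasing for some $\beta<1$, and $\int_1^\infty\vartheta v\,dt<\infty$. We also write $\vartheta$ for $\vartheta(r)$.

**Theorem 2.** Assume (D). Let $I$ be as in Theorem 1(c), let $B=B_Z$ with $Z$ radial, and let $\vartheta$ be admissible.

(a) There is $\tilde\gamma=\tilde\gamma(I,Z)$ such that every cutoff $F$ supported in $(-\infty,\gamma(I))\cup(\tilde\gamma,\infty)$ satisfies
$$\|\vartheta F(\pm B)\mathcal R(z)f\|_{\mathcal B^*}\le C\|\vartheta f\|_{\mathcal B},\qquad z\in I_\pm .$$

(b) For $j=0,1$ and $z,z'\in I_\pm$ with $0<|z-z'|\le1$,
$$\|\vartheta^{-1}p^j(\mathcal R(z)-\mathcal R(z'))f\|_{\mathcal B^*}\le \frac{C}{\vartheta(|z-z'|^{-1})}\,\|\vartheta f\|_{\mathcal B}.$$

(c) For $E\in I$ and $f\in\mathcal B$, the weak-$*$ limit $\mathcal R(E\pm i0)f$ exists in $\mathcal B^*$. It is the unique solution $u\in H^1_{0,\rm loc}\cap\bigcup_sL^2_s$ of $(H-E)u=f$ with the following property: for some $\sigma>0$, we have $F(\pm B)u\in\mathcal B_0^*$ for all cutoffs $F$ supported in $(-\infty,\sigma)$.

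**Corollary 3.** Suppose $v(t)=O(t^{-1-\mu})$ with $0<\mu\le1$. Let $0<\beta<\mu$ and $s>\beta+\frac12$. With $I$, $B$, $F$ as above, $j=0,1$ and $z,z'\in I_\pm$,
$$\|F(\pm B)\mathcal R(z)\|_{L^2_{\beta+1/2}\to L^2_{\beta-1/2}}\le C,\qquad \|p^j(\mathcal R(z)-\mathcal R(z'))\|_{L^2_s\to L^2_{-s}}\le C|z-z'|^\beta .$$

**Theorem 4 (optimality).** Consider $H=\frac12p^2+V$ on $\mathbb R$.

(a) For every positive, nonincreasing, nonintegrable $v_0$ on $[0,\infty)$, there is a smooth $V$ tending to zero, with $|V(x)|\le v_0(|x|)$, for which Theorem 1(a) and (c) both fail.

(b) For every $\mu\in(0,1)$ there is a bounded $V=O(|x|^{-1-\mu})$ for which both estimates of Corollary 3 fail for all $\beta\in(\mu,1)$.

### 1.3 Previous results and what is new

To my knowledge, the best previous results for this model are those of Adachi, Itakura, Ito and Skibsted [AIIS]. They extend [JP, IS2] and are the ones used in recent work such as [Sk2]. Condition 1.1 of [AIIS] requires a splitting $V_a=V_a^{\rm lr}+V_a^{\rm sr}+V_a^{\rm si}$ into form-compact functions. Here $V_a^{\rm si}$ has bounded support and, for some $\delta\in(0,\frac12]$,
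$$\langle y\rangle^{1+2\delta}\nabla V_a^{\rm lr}:H_0^1\to H^{-1},\qquad \langle y\rangle^{1+2\delta}V_a^{\rm sr}:H_0^1\to L^2$$
are bounded. Their Condition 1.2 is the analogue for operator-compact potentials without cores, with $H^2$ in place of $H_0^1$. They prove Theorems 1(a), 1(c) and 2(c) under either condition. They obtain Corollary 3 for $\beta<\delta/(1+2\delta)$, and for $\beta<\delta$ under Condition 1.2.

Both conditions imply ours, with $v(t)=O(t^{-1-2\delta})$. To see this, cut $V_a^{\rm lr}$ off near the core to get $V'$. Put $U_a=\varphi^2*V'$ with $\varphi\in C_c^\infty$ real and $\|\varphi\|=1$. Testing on translates of $\varphi(-\cdot)$ gives $U_a\to0$ and $\nabla U_a=O(|y|^{-1-2\delta})$. The formula
$$V'-U_a=\int\!\!\int_0^1\varphi(h)^2\,h\cdot\nabla V'(\cdot-sh)\,ds\,dh$$
gives the required tail bound for $W_a=V_a-U_a$.

More is known for special classes.

- For operator-bounded potentials without cores, Mourre theory gives limiting absorption under integral conditions [ABG, BGM]. It also gives optimal Hölder exponents when $H$ is sufficiently regular with respect to a conjugate operator [BGSa]. I do not claim those cases as new.
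- Hard cores satisfying geometric conditions, with operator-bounded singularities, are treated in [BGSo].
- Radiation bounds of all orders hold when higher commutators exist [GIS].
- For one-body operators under integrability conditions, see [Lar].

The new points are the following.

1. **Hypotheses.** Power decay is replaced by the optimal condition (D), and short-range tails need only map into $H^{-1}$, with arbitrary cores. The conditions of [AIIS] force $V_a\in L^2_{\rm loc}$ outside a compact set. We allow, for example, the pair potential $\sum_{n\ge2}(n\log^2n)^{-1}|y-ne|^{-7/4}1_{\{|y-ne|<1/2\}}$ on $\mathbb R^3$, where $|e|=1$.
2. **Exponents.** Under the hypotheses of [AIIS] themselves, the range $\beta<\delta/(1+2\delta)$ (or $\beta<\delta$) becomes $\beta<2\delta$. This is sharp up to the endpoint for $\delta<\frac12$.
3. **Method.** The introduction of [AIIS] calls it a standing open problem to prove the basic results of the stationary theory without a double commutator. Our proof of Theorem 1 does so for Rellich's theorem and the resolvent bound. Theorem 2 uses iterated commutators, but they all reduce to the same first commutator.

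I do not extend the theorem of [AIIS] on solutions with $\alpha_0=\infty$.

## 2. Preliminaries

Inner products are linear in the second entry. Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and put $\bar\chi=1-\chi$. Fix $\ell_0\ge1$ such that all cores lie in $\{|y|<\ell_0\}$.

For $\ell\ge\ell_0$, let $H_\ell$ be $H$ with each $W_a$ replaced by $\chi(|x^a|/\ell)W_a$. Compactness gives infinitesimal form bounds that are uniform in $\ell$. So we can fix $c$ such that $H+c$ and all $H_\ell+c$ are at least $\frac14p^2+1$, and $E+c\ge1$ at the energies considered. Put
$$K=(H+c)^{-1},\qquad K_\ell=(H_\ell+c)^{-1}.$$
By restriction and extension by zero, these operators map $H^{-1}(X)$ to $H^1(X)$.

If $u\in H^1_{0,\rm loc}$ and $(H-z)u=f$, pairing with $\phi^2u$ for real $\phi\in C_c^\infty(X)$ gives
$$\|\phi u\|_{H^1}\le C\|(|\phi|+|\nabla\phi|)u\|+C\|\phi f\|. \tag{2.1}$$

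**Weights.** A *weight* is a smooth $w>0$ with $|\partial^\alpha w|\le C_\alpha r^{-|\alpha|}w$. Write $T=O(w)$ if $w_1w^{-1}Tw_1^{-1}$ is bounded on $L^2(X)$ for every weight $w_1$, with a bound depending on $w_1$ only through its constants $C_\alpha$. Families of weights will always have uniform constants. An example is
$$\psi_R=\frac{rR}{r^2+R^2},\qquad\text{for which}\qquad \|u\|_{\mathcal B^*}\asymp\sup_{R\ge1}R^{-1/2}\|\psi_Ru\|.$$
Orders multiply and are preserved by adjoints. Operators of order $O(1)$ are bounded on $w\mathcal B^*$ and, by duality, on $w\mathcal B$. By Cauchy–Schwarz,
$$T_j=O(w_j)\text{ uniformly and }\textstyle\sum_jw_j\le w\quad\Longrightarrow\quad\sum_jT_j=O(w). \tag{2.2}$$

For $0<\epsilon\le1$, the function $w_\epsilon(x)=w(\epsilon x)$ satisfies
$$\epsilon^{C}\le w_\epsilon/w\le\epsilon^{-C},\qquad|\partial^\alpha w_\epsilon|\le C_\alpha\epsilon\,w_\epsilon\quad(\alpha\ne0). \tag{2.3}$$
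Conjugation by $w_\epsilon$ changes $H$ by a first-order operator with coefficients of size $\epsilon$. The usual Combes–Thomas Neumann series therefore shows that $wKw^{-1}$ and $wK_\ell w^{-1}$ are bounded $H^{-1}\to H^1$, uniformly in $\ell$, and that $wKw^{-1}$ is bounded $L^2\to H^k$. In particular $K,pK=O(1)$. Likewise $\mathcal R(z)=O(1)$, locally uniformly in $z\notin\mathbb R$.

We replace $v$ by the majorant
$$t^{-2}+24\int_0^\infty s^2(s+t)^{-3}v(s)\,ds .$$
By Fubini's theorem this preserves the finiteness of $\int_1^\infty\vartheta v$ for every admissible $\vartheta$, including $\vartheta=1$. Now $v$ is decreasing, $t^3v(t)$ is increasing, and $v(r)$ is a weight with $r^{-2}\le v(r)\le Cr^{-1}$. Averaging $\vartheta(st)$ smoothly over $s\in(1,2)$, we may also assume that $\vartheta(r)$ is a weight.

**Graf's function.** We quote the following construction of Graf [Gr], in the form listed in [AIIS, §1.2.3], after a rescaling. There are a real $m\in C^\infty(X)$ and smooth $\eta_a\ge0$ with $\sum_a\eta_a=1$ such that:

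- (G1) $\nabla m-x$ and $\eta_a$ are bounded, together with all their derivatives;
- (G2) $(\nabla m)^a=0$ where $|x^a|\le3$, and $|x^a|$ is bounded on $\operatorname{supp}\eta_a$;
- (G3) the Hessian satisfies $\xi\cdot m''(x)\xi\ge\sum_a\eta_a(x)|\xi_a|^2$.

Put $m_\ell(x)=\ell^2m(x/\ell)$.

**Yafaev's function.** Call a field $Z$ *conical* if, for some $\eta>0$ and all $a$, we have $Z^a(x)=0$ whenever $|x^a|\le\eta|x|$. For each $\tau\in(0,\frac12]$ there is a convex function $q_0$, smooth off $0$ and positively homogeneous of degree one, such that
$$\nabla q_0\text{ is conical},\qquad|\nabla q_0-\hat x|\le\tau,\qquad \hat x=x/|x|. \tag{2.4}$$
Such functions were introduced by Yafaev [Ya]. To obtain one, let $q_0$ be $T$ times the gauge of the convex body $\{m\le T^2/2\}$, with $T$ large. On the boundary of this body, $|x|=T+O(1)$ and $\nabla q_0=T\nabla m/(x\cdot\nabla m)$. So (2.4) follows from (G1), (G2) and homogeneity.

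Fix $\varphi$ vanishing near $0$, with $0\le\varphi''\in C_c^\infty((\frac18,8))$, $\int\varphi''=1$, and $\varphi''>0$ on $[\frac14,6]$. Put $q=\varphi(q_0)$. Then $q$ is smooth, $\nabla q$ is conical, $\nabla q=0$ for $|x|\le\frac1{12}$, and $\nabla q=\nabla q_0$ for large $|x|$. Moreover, for some $c_0>0$,
$$q''\ge c_0\,1_{\{1/2\le|x|\le4\}}\,\nabla q_0\otimes\nabla q_0. \tag{2.5}$$

## 3. The first commutator and a kinetic lower bound

Let $Z'_{\rm s}$ be the symmetric part of the Jacobian of $Z$. Define the error $\mathcal E_Z$, which is linear in $Z$, by
$$i(B_ZK-KB_Z)=K\,p\cdot Z'_{\rm s}p\,K+\mathcal E_Z. \tag{3.1}$$
For $u\in D(H)$ and $y=(H+c)u$ this reads
$$\langle pu,Z'_{\rm s}pu\rangle=2\operatorname{Im}\langle B_Zu,Hu\rangle-\langle y,\mathcal E_Zy\rangle. \tag{3.2}$$
We use (3.2) only when $Z$ and its first derivatives are bounded, or when $y\in\bigcap_sL^2_s$.

**Lemma 5.** Let $\ell\ge\ell_0$ and let $w$ be a weight. Suppose that $Z$ is smooth, that $Z^a=0$ where $|x^a|\le3\ell$ for every $a$, and that $|\partial^\alpha Z|\le\ell^{-|\alpha|}w$ for $|\alpha|\le3$. Then $\mathcal E_Z=O(v(\ell)w)$, uniformly in $\ell$ and $Z$.

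*Proof.* Multiplying by $\chi(|x|/n)$ and letting $n\to\infty$, we may assume that $Z$ has compact support. The flow of $Z$ fixes $x^a$ when $|x^a|\le3\ell$, so it preserves $\Omega$. Hence $e^{itB_Z}$ preserves $C_c^\infty(\Omega)$ and is a strongly continuous group on $H_0^1(\Omega)$.

The distribution $Z\cdot\nabla(\chi(|x^a|/\ell)W_a)$ vanishes. So on $C_c^\infty(\Omega)$,
$$i[H_\ell,B_Z]=L:=p\cdot Z'_{\rm s}p-\tfrac14\Delta\operatorname{div}Z-\sum_aZ^a\cdot\nabla U_a .$$
The form $L$ is bounded on $H_0^1(\Omega)$, so the identity
$$H_\ell e^{itB_Z}-e^{itB_Z}H_\ell=\int_0^te^{i(t-s)B_Z}Le^{isB_Z}\,ds$$
extends to that space. Multiply by $K_\ell$ on both sides and differentiate at $t=0$. This gives $i[B_Z,K_\ell]=K_\ell LK_\ell$. The last two terms of $L$ are bounded pointwise by $Cv(\ell)w$.

Next, $K-K_\ell=-K_\ell(H-H_\ell)K$. The difference $H-H_\ell$ commutes with weights and has norm at most $Cv(\ell)$ from $H^k\cap H^1_0(\Omega)$ to $H^{-1}(\Omega)$. Thus $K-K_\ell$ and $p(K-K_\ell)$ are $O(v(\ell))$. Replacing $K_\ell$ by $K$ in each of $B_ZK_\ell$, $K_\ell B_Z$ and $K_\ell\, p\cdot Z'_{\rm s}p\,K_\ell$ therefore costs $O(v(\ell)w)$. ∎

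**Lemma 6.** Let $w$ be a weight.

(a) If $Z$ is smooth and conical and $|\partial^\alpha Z|\le r^{-|\alpha|}w$ for $|\alpha|\le3$, then $\mathcal E_Z=O(v(r)w)$. The bound depends on $Z$ only through the aperture $\eta$.

(b) Let $Z=g\nabla m_\ell$, where $\ell\ge\ell_0$ and $g$ is smooth and real with $|\partial^\alpha g|\le r^{-|\alpha|}w$ for $|\alpha|\le3$. Then $\mathcal E_Z=O(\epsilon_\ell w)$ uniformly in $\ell$ and $g$, where
$$\epsilon_\ell=\sum_{j\ge0}2^j\ell\,v(2^j\ell)\longrightarrow0\qquad(\ell\to\infty).$$

*Proof.* (a) Split $Z$ into smooth dyadic pieces supported where $r\asymp2^j$. For large $j$, Lemma 5 applies to the $j$-th piece with $\ell\asymp\eta2^j$ and the weight $Cw\psi_{2^j}^4$. Its error is therefore $O(v(2^j)w\psi_{2^j}^4)$. For the remaining finitely many $j$ the same bound follows directly from (3.1). Since $\sum_jv(2^j)\psi_{2^j}^4\le Cv(r)$, we conclude by (2.2).

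(b) By (G2), $\nabla m_L=0$ on $\{|x|\le3L\}$. Hence
$$Z=\sum_{L=2^j\ell,\ j\ge0}g\,(\nabla m_L-\nabla m_{2L}).$$
The sum is locally finite, and its partial sums and their first derivatives are bounded by $Crw$. So the errors add, as forms on compactly supported functions. By (G1) and (G2), each term satisfies Lemma 5 at scale $L$ with the weight $CLw$. Apply (2.2). Finally $\epsilon_\ell\to0$ by (D). ∎

The next lemma is the kinetic part of the Mourre estimate for Graf's vector field; compare [Gr, Sk1, IS1]. We prove it because our potentials are more singular than in those papers.

**Lemma 7.** Let $I$ be a compact interval disjoint from $\overline{\mathcal T}$, and let $0<\sigma<\gamma(I)$. For every sufficiently large $\ell$ there is $C$ such that
$$\langle pu,m_\ell''pu\rangle\ge\sigma^2\|u\|^2-C\|(H-z)u\|^2-C\|r^{-1}u\|^2$$
for all $u\in D(H)$ and $\operatorname{Re}z\in I$.

*Proof.* Since $\|(H-\operatorname{Re}z)u\|\le\|(H-z)u\|$, we may take $z$ real. Suppose the inequality fails for every $C$. As $m''\ge0$, there are $E\in I$ and $u_n\in D(H)$ with
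$$\|u_n\|=1,\quad (H-E)u_n\to0,\quad r^{-1}u_n\to0,\quad\langle pu_n,m_\ell''pu_n\rangle\le\sigma^2 .$$
Fix $\sigma_1\in(\sigma,\gamma(I))$ and put $Q_a(\phi,u)=\|\phi\,p_au\|^2-\sigma_1^2\|\phi u\|^2$.

*Claim.* There are constants $C_a$, depending only on $H$, $I$ and $\sigma_1$, such that
$$\liminf_nQ_a(\phi,u_n)\ge-C_a\theta$$
whenever $0\le\phi\le1$, $|\nabla\phi|\le\theta$ with $\theta>0$, and $|x^a|$ is bounded on $\operatorname{supp}\phi$.

The square root of a nonnegative function with bounded second derivatives is Lipschitz. So the claim applies to $\phi=\eta_a(x/\ell)^{1/2}$ with $\theta=C/\ell$. Summing over $a$ and using (G3) gives $\sigma^2\ge\sigma_1^2-C/\ell$, which is false for large $\ell$.

We prove the claim by downward induction on $a$. It is trivial for $\theta>1$. It holds for $a_{\max}$ because $u_n\to0$ locally. For other $a$, list the indices $b\not\subset a$ as $b_1,\dots,b_d$. For large $L$ choose $c_j,s_j\ge0$ with $c_j^2+s_j^2=1$ and gradients $O(1/L)$, supported in $\{|x^{b_j}|\le4L\}$ and $\{|x^{b_j}|\ge2L\}$ respectively. Put
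$$\phi_j=\phi s_1\cdots s_{j-1}c_j\quad(1\le j\le d),\qquad\phi_0=\phi s_1\cdots s_d .$$
Then $Q_a(\phi,u)=\sum_{j=0}^dQ_a(\phi_j,u)$, and $|\nabla\phi_j|\le2\theta$ for large $L$. For $j\ge1$ let $X_{a'}=X_a\cap X_{b_j}$. Then $a'\supsetneq a$, the function $|x^{a'}|$ is bounded on $\operatorname{supp}\phi_j$, and $Q_a(\phi_j,u)\ge Q_{a'}(\phi_j,u)$. So the induction hypothesis handles these terms.

For $j=0$ put $J=\prod_j\bar\chi(|x^{b_j}|/L)$ and $y_n=Ju_n$, so that $Q_a(\phi_0,u_n)=Q_a(\phi_0,y_n)$. The sets $\Omega$ and $\Omega^a\times X_a$ agree near $\operatorname{supp}J$, and $u_n$ is bounded in $H^k$. Therefore
$$\lim_{L\to\infty}\limsup_n\|(H^a+\tfrac12p_a^2-E)y_n\|_{H^{-1}(\Omega^a\times X_a)}=0. \tag{3.3}$$
Choose $g\in C_c^\infty(X_a;[0,1])$, equal to $1$ on $\{|\xi|\le\sigma_1\}$ and supported in $\{|\xi|<\gamma(I)\}$. We have $|\xi|^2\ge\sigma_1^2(1-g^2)$, and the commutators of $\phi_0$ with $p_a$ and $g(p_a)$ have norm at most $C\theta$. Hence
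$$Q_a(\phi_0,y_n)\ge-\sigma_1^2\|\phi_0\,g(p_a)y_n\|^2-C\theta\|y_n\|_{H^1}^2. \tag{3.4}$$

For $\xi\in\operatorname{supp}g$, the number $E-\frac12\xi^2$ is not an eigenvalue of $H^a$. Consequently, for all $\rho,\epsilon>0$ there is $C'$ such that
$$\|1_{\{|x^a|\le\rho\}}y\|\le\epsilon\|y\|_{H^1}+C'\|(H^a+\tfrac12\xi^2-E)y\|_{H^{-1}(\Omega^a)}$$
for all $y\in H_0^1(\Omega^a)$ and $\xi\in\operatorname{supp}g$. Indeed, otherwise local compactness would produce a nonzero weak limit that is an eigenfunction.

Apply this inequality after a Fourier transform in $x_a$, with $\rho$ a bound for $|x^a|$ on $\operatorname{supp}\phi$. By (3.3), the first term on the right of (3.4) tends to zero as $n\to\infty$, then $L\to\infty$, then $\epsilon\to0$. This proves the claim. ∎

## 4. Proof of Theorem 1

We use two multipliers on each annulus. A convex multiplier, in the spirit of [Lav, PV, Ya], controls the radial derivative with an integrable error. Graf's field then controls the mass by the radial derivative. Its error is small but not integrable, which is harmless because it is used on one annulus only.

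**Proposition 8.** Let $I$ be a compact interval disjoint from $\overline{\mathcal T}$. Let $w=w(r)$ be a bounded nondecreasing weight. Assume that either $z\in I$, or $z\in I_\pm$ and $w=1$. For each $\epsilon>0$ there are $R_0$ and $C$ such that
$$R^{-1/2}\|1_{\{R\le|x|\le2R\}}wu\|\le\epsilon\|wu\|_{\mathcal B^*}+C\|w(H-z)u\|_{\mathcal B} \tag{4.1}$$
for all $R\ge R_0$ and $u\in D(H)$. The constants are independent of $z$ and depend on $w$ only through its weight constants.

*Proof.* Put $f=(H-z)u$, $y=(z+c)u+f$, $\mathcal F=\|wf\|_{\mathcal B}$ and $\mathcal M=\|wu\|_{\mathcal B^*}+\mathcal F$. Since $pu=pKy$, both $\|wy\|_{\mathcal B^*}$ and $\|wpu\|_{\mathcal B^*}$ are at most $C\mathcal M$. Write
$$\|g\|_R^2=R^{-1}w(R)^2\int_{R/2\le|x|\le4R}|g|^2 .$$
Below, $o(1)$ refers to $R\to\infty$ with $\tau$ and $\ell$ fixed.

Suppose that $Z$ and its first derivatives are bounded, and that $Z$ is supported in $\{|x|\ge R/12\}$. Then $w(R)^2|\langle B_Zu,f\rangle|\le C\mathcal{FM}$. If $z$ is not real, then $w=1$ and
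$$|\operatorname{Im}z|\,|\langle B_Zu,u\rangle|\le C|\operatorname{Im}z|\,\|y\|^2\le C(|\langle u,f\rangle|+\|f\|^2)\le C\mathcal{FM}.$$
So (3.2) gives
$$w(R)^2\langle pu,Z'_{\rm s}pu\rangle\le C\mathcal{FM}+w(R)^2|\langle y,\mathcal E_Zy\rangle|. \tag{4.2}$$

*First multiplier.* Take $Z(x)=(\nabla q)(x/R)$. Lemma 6(a) applies with the weight $C_\tau\frac r{r+R}w^2/w(R)^2$. The last term of (4.2) is then at most
$$C_\tau\mathcal M^2\sum_j2^jv(2^j)\frac{2^j}{2^j+R}=o(1)\mathcal M^2 .$$
By (2.4) and (2.5),
$$\|\hat x\cdot pu\|_R^2\le C_\tau\mathcal{FM}+(C\tau^2+o(1))\mathcal M^2. \tag{4.3}$$

*Second multiplier.* Let $\phi=\phi_0(|x|/R)$, where $\phi_0\in C_c^\infty((\frac12,4))$ is real and equals $1$ on $[1,2]$. Take $Z=R^{-1}\phi^2\nabla m_\ell$. By Lemma 6(b) with the weight $CR^{-1}\psi_R^2w^2/w(R)^2$, the last term of (4.2) is at most $C\epsilon_\ell\mathcal M^2$.

Since $\nabla\phi$ is parallel to $x$ and $\nabla m_\ell=x+O(\ell)$, the left side of (4.2) is at least
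$$R^{-1}w(R)^2\langle p\phi u,m_\ell''p\phi u\rangle-C\|\hat x\cdot pu\|_R^2-o(1)\mathcal M^2 .$$
Fix $\sigma\in(0,\gamma(I))$ and apply Lemma 7 to $\phi u$. Its error terms satisfy $\|(H-z)\phi u\|_R+\|r^{-1}\phi u\|_R\le C\mathcal M/R$. Together with (4.3), this yields
$$\sigma^2\|\phi u\|_R^2\le C_{\tau,\ell}\,\mathcal{FM}+(C\epsilon_\ell+C\tau^2+o(1))\mathcal M^2,$$
where $C$ is independent of $\tau$ and $\ell$. Choose $\ell$ large, $\tau$ small, and then $R_0$ large. ∎

Take the supremum over $R\ge R_0$ in (4.1), with $\epsilon$ small. For some $R_1$ we obtain
$$\|wu\|_{\mathcal B^*}\le C\|w(H-z)u\|_{\mathcal B}+C\|1_{\{|x|\le R_1\}}wu\|. \tag{4.4}$$

**Polynomial decay.** Let $u$ be as in (a). After cutting off a bounded region, we may assume that $f=(H-E)u$ is a compactly supported $L^2$ function. By (2.1), $pu\in\mathcal B_0^*$, so $\|[H,\chi(r/n)]u\|_{\mathcal B}\to0$.

Suppose $E\notin\overline{\mathcal T}$. Apply (4.4) to $\chi(r/n)u$ with $w=(r/(1+r/t))^s$, $s>0$. Let $n\to\infty$ and then $t\to\infty$. This gives
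$$\|r^su\|_{\mathcal B^*}\le C_s\|r^sf\|_{\mathcal B}+C_s\|1_{\{|x|\le R_1(s)\}}u\|<\infty. \tag{4.5}$$

**Proof of (b).** Let $I$ be a compact interval disjoint from $\overline{\mathcal T}$. By (4.5) with $f=0$, normalized eigenfunctions with eigenvalues in $I$ are bounded in $L^2_1\cap H^1$. They form a precompact set, so any orthonormal family of them is finite. Thus eigenvalues accumulate only in $\overline{\mathcal T}$.

The same holds for each $H^a$. By induction on $a$, the union of the thresholds and eigenvalues of $H^a$ is closed. Hence $\mathcal T$ is closed.

**Proof of (a).** We adapt the argument of Froese and Herbst [FH]. Suppose that $\alpha_0<\infty$ and $\lambda=E+\frac12\alpha_0^2\notin\mathcal T$. Put $\alpha_n=\max(0,\alpha_0-1/n)$. Then $e^{\alpha_nr}u\in\bigcap_sL^2_s$. This follows from the definition of $\alpha_0$ if $\alpha_0>0$, and from (4.5) if $\alpha_0=0$. By (2.1) the same holds for $pu$. Let
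$$\Phi_n=\alpha_nr+\frac2n\,\frac r{1+r/t_n},\qquad u_n=\frac{e^{\Phi_n}u}{\|e^{\Phi_n}u\|}.$$
Since $\alpha_n+2/n>\alpha_0$, we can choose $t_n$ so that $\|e^{\Phi_n}u\|\ge n$. With primes denoting $r$-derivatives,
$$\Phi_n'>0,\qquad|\Phi_n'-\alpha_0|\le2/n,\qquad|r\Phi_n''|\le\min(2\Phi_n',4/n).$$
We have $u_n\to0$ in $H^1_{\rm loc}$ and
$$(H-E)u_n=\tfrac12|\nabla\Phi_n|^2u_n-iB_{\nabla\Phi_n}u_n+f_n, \tag{4.6}$$
where $f_n\to0$ in $L^2$, with fixed compact support. Pairing with $u_n$ and taking real parts shows that $u_n$ is bounded in $H^1$. Hence $Hu_n$ is bounded in $L^2$.

Put $A=B_{\nabla m_\ell}$. By (3.2) and Lemma 6(b),
$$\langle pu_n,m_\ell''pu_n\rangle\le2\operatorname{Im}\langle Au_n,(H-E)u_n\rangle+C\epsilon_\ell ,$$
with $C$ independent of $\ell$ and $n$. Insert (4.6). The term $f_n$ contributes $o(1)$. So does the first term, because $|\nabla m_\ell\cdot\nabla|\nabla\Phi_n|^2|\le C_\ell(n^{-1}+r^{-2})$.

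For the middle term put $g_n=\Phi_n'/r$, so that $g_n\le C/r$ and $|x\cdot\nabla g_n|\le3g_n$. Then
$$B_{\nabla\Phi_n}u_n=g_n(Au_n+y_n),\qquad|y_n|\le C_\ell(|u_n|+|pu_n|),$$
and $\|g_n^{1/2}y_n\|\to0$. It follows that
$$\langle pu_n,m_\ell''pu_n\rangle+\|g_n^{-1/2}B_{\nabla\Phi_n}u_n\|^2\le C\epsilon_\ell+o(1).$$
Thus $B_{\nabla\Phi_n}u_n$ is bounded in $L^2_{1/2}$. It tends to zero locally, hence in $L^2$. By (4.6), $(H-\lambda)u_n\to0$. Lemma 7 with $I=\{\lambda\}$ and a fixed $\sigma>0$ now gives $\sigma^2\le C\epsilon_\ell$ for all large $\ell$, a contradiction.

**Proof of (c).** We use the compactness argument of [AH, AIIS]. If the bound for $\mathcal R(z)f$ fails, there are $u_n=\mathcal R(z_n)f_n$ with $\|u_n\|_{\mathcal B^*}=1$ and $\|f_n\|_{\mathcal B}\to0$. Along a subsequence, $z_n\to E\in I$. By (2.1) we may also assume that $u_n\to u$ in $L^2_{\rm loc}$ and weakly in $H^1_{\rm loc}$. Then $u\in H^1_{0,\rm loc}$ and $(H-E)u=0$.

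By (4.4), $u\ne0$. Passing to the limit in (4.1), for each $\epsilon$, shows that $u\in\mathcal B_0^*$. By (4.5), $u$ is an $L^2$ eigenfunction, which contradicts $E\notin\sigma_{\rm pp}(H)$.

The bound for $p\mathcal R(z)$ follows from
$$p\mathcal R(z)=pK+(z+c)pK\mathcal R(z). \tag{4.7}$$
This proves Theorem 1. ∎

## 5. Proof of Theorem 2(a)

We use propagation observables, as in [GIS, AIIS]. Here the nonlinear cutoffs are applied only to the momentum associated with Yafaev's function. Graf's field enters linearly, as a small correction.

### 5.1 An almost commutative algebra

Let $\mathfrak Z$ be the linear space of smooth bounded real fields $Z$ whose derivatives of every positive order are $O(r^{-1})$ and for which $[B_Z,K]=O(r^{-1})$. It contains every field that is $O(r^{-1})$ together with all its derivatives. By Lemma 6(b) it contains $r^{-1}\nabla m_\ell$, and hence all radial fields. By Lemma 6(a) it contains every smooth conical field that is homogeneous of degree zero for large $|x|$.

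Put $S_Z=KB_ZK$ and $\mathbf DT=i[T,K]$. For $Z\in\mathfrak Z$ the operator $S_Z$ is self-adjoint and $\|S_Z\|\le C\sup|Z|$. Also $S_Z=O(w)$ whenever $|Z|\le w$. For real functions $\phi$ and fields $Z$,
$$\mathbf D\phi=S_{\nabla\phi},\qquad\mathbf DS_Z=K^2p\cdot Z'_{\rm s}p\,K^2+K\mathcal E_ZK. \tag{5.1}$$
Let $\mathfrak A$ be the algebra generated by $K$, the $S_Z$ with $Z\in\mathfrak Z$, and the functions $\phi$ with $|\partial^\alpha\phi|\le C_\alpha r^{-|\alpha|}$.

**Lemma 9.** Let $T\in\mathfrak A$. Let $A$ be a self-adjoint element of $\mathfrak A$, or $A=B_Z$ with $Z\in\mathfrak Z$. Let $F,F_1$ be cutoffs, and let $|\partial^\alpha\phi|\le C_\alpha r^{-|\alpha|}w$. Then $F(A)=O(1)$ and
$$[T,A],\ [T,F(A)]=O(r^{-1}),\qquad[\phi,A],\ [\phi,F(A)]=O(w/r).$$
If $T$ is self-adjoint, then also $[F_1(T),F(A)]=O(r^{-1})$.

*Proof.* The bound for $[\phi,A]$ follows from (5.1), the identity $[\phi,B_Z]=iZ\cdot\nabla\phi$, and the Leibniz rule. For $Y,Z\in\mathfrak Z$ we have, as forms on $H^1(X)$,
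$$[B_Z,S_Y]=[B_Z,K]B_YK-iS_{Z\cdot\nabla Y-Y\cdot\nabla Z}+KB_Y[B_Z,K]=O(r^{-1}).$$
Also $[K,S_Y]=K[K,B_Y]K=O(r^{-1})$. So $K$ and $B_Z$ commute with all of $\mathfrak A$ modulo $O(r^{-1})$. The same holds for $S_Z$, because
$$[S_Z,T]=[K,T]B_ZK+K[B_Z,T]K+KB_Z[K,T].$$

For a weight $w$, (2.3) gives $\|w_\epsilon Aw_\epsilon^{-1}-A\|\le C\epsilon$. Taking $\epsilon=(1+|t|)^{-1}$, we get $\|we^{itA}w^{-1}\|\le C(1+|t|)^{C}$. Write $F'(\lambda)=\int g(t)e^{it\lambda}dt$ with $g$ a Schwartz function. Then
$$[T,F(A)]=\int\!\!\int_0^1g(t)\,e^{istA}[T,A]e^{i(1-s)tA}\,ds\,dt. \tag{5.2}$$
The same formula holds with $\phi$ in place of $T$, by truncation. This gives the remaining commutator bounds, the last one by using (5.2) twice. Taking $\phi=w$ gives $F(A)=O(1)$. ∎

For bounded $A$ the lemma applies to every smooth $F$, since only the values of $F$ on the spectrum matter.

**Lemma 10.** Let $S=S_{\nabla q}$. There is $Y\in\mathfrak A$ with $Y\ge0$ such that, for all smooth real $G$,
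$$\mathbf DG(S)=r^{-1}YG'(S)+O(v(r)). \tag{5.3}$$

*Proof.* For a unit vector $x_0$, let $X_a$ be the smallest subspace of the family containing $x_0$. In a small conic neighbourhood of $x_0$, the range of $q''$ lies in $X_a$, and $|x^b|/|x|$ is bounded below for all $b\not\subset a$.

Glue the orthogonal projections onto these subspaces $X_a$ by a finite partition of unity on the sphere. Extend the result homogeneously of degree zero, and cut it off near the origin, where $q''=0$. We obtain a smooth symmetric matrix field $\pi$ with $q''=\pi q''\pi$ whose columns $Z_j$ are conical. So $Z_j\in\mathfrak Z$ and $Z_j\cdot pK^2=S_{Z_j}+O(r^{-1})$.

By (5.1), Lemma 6(a) and $r^{-2}\le v(r)$,
$$\mathbf DS=r^{-1}Y+O(v(r)),\qquad Y=\sum_{j,l}S_{Z_j}(rq''_{jl})S_{Z_l}\ge0 .$$
Insert this in (5.2) with $T=K$ and $A=S$. Moving $r^{-1}Y$ to the left of $e^{istS}$ costs $O(r^{-2})$, with polynomial growth in $t$. This gives (5.3). ∎

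### 5.2 Choice of parameters

Complex conjugation commutes with $H$ and sends $B$ to $-B$, so we treat only the upper sign. Since $\mathcal R(z)=O(1)$ away from the real axis, it suffices to treat $z\in I_+$ near a given $E\in I$. Put $\zeta=(z+c)^{-1}$ and $\zeta_0=(E+c)^{-1}$.

Choose $\tilde\gamma$ such that $\tilde\gamma|\zeta|^2\ge\|S_Z\|+1$ for all $z\in I_+$. After splitting $F$, we may assume that it is supported either in $(\tilde\gamma,\infty)$ or in $(-\infty,\sigma_0)$, where $0<\sigma_0<\gamma(I)$. Fix positive numbers $\sigma,M_1,M,\nu,\Lambda$ with
$$\sigma<\gamma(I),\qquad\zeta_0^2\sigma_0<M_1<M,\qquad M^2+2\nu=\zeta_0^4\sigma^2,\qquad\Lambda\nu=1+3\|S_{\nabla r}\| .$$

Given $\tau$ and $\ell$, let
$$Z_1=\bar\chi(|x|/L)\,(r^{-1}\nabla m_\ell-\nabla q),\qquad S_1=S_{Z_1},$$
with $L$ so large that $|Z_1|\le2\tau$. Then $Z_1\in\mathfrak Z$ and $\|S_1\|\le C\tau$, with $C$ independent of $\tau$ and $\ell$. We take $\tau$ so small that
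$$\|S_1\|\le\tfrac14\min\{\Lambda^{-1},\,M_1-\zeta_0^2\sigma_0\}. \tag{5.4}$$
Each of $S_Z$, $S_{\nabla r}$ and $\nabla r\cdot pK^2$ equals $S+S_1+O(r^{-1})$.

The field $\nabla q+Z_1$ equals $r^{-1}\nabla m_\ell$ outside a compact set. Its Jacobian is $r^{-1}(m_\ell''-\nabla r\otimes\nabla r)+O(r^{-2})$. So (5.1) and Lemma 6(b) give
$$r^{1/2}\,\mathbf D(S+S_1)\,r^{1/2}=K^2p\cdot m_\ell''p\,K^2-(S+S_1)^2+O(\epsilon_\ell)+O(r^{-1}),$$
where the constant in $O(\epsilon_\ell)$ is independent of $\ell$ and $\tau$.

Write $[y]=\|(K-\zeta)y\|+\|r^{-1}y\|$. We have
$$(H-z)K^2y=-\zeta^{-1}K(K-\zeta)y,\qquad\|K^2y-\zeta^2y\|\le C[y].$$
Apply Lemma 7 to $K^2y$. For $\ell$ large, $\tau$ small and $z$ close to $E$, we obtain
$$\langle y,r^{1/2}\,\mathbf D(S+S_1)\,r^{1/2}y\rangle\ge\langle y,(M^2+\nu-S^2)y\rangle-C[y]^2 \tag{5.5}$$
for all $y\in L^2(X)$. These parameters are now fixed.

### 5.3 The estimate for functions of $S$

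Let $u=\mathcal R(z)f$ with $\|\vartheta f\|_{\mathcal B}\le1$. Then $\|u\|_{\mathcal B^*}\le C$ by Theorem 1(c), and $(K-\zeta)u=-\zeta Kf$. We claim that, for every smooth $G_1$ supported in $(-\infty,M)$,
$$\|\vartheta G_1(S)u\|_{\mathcal B^*}\le C. \tag{5.6}$$

In the proof we may assume that all such $G_1$ satisfy
$$\|r^{-1}\vartheta G_1(S)u\|\le C. \tag{5.7}$$
Indeed, $\vartheta^{1/2}\le Cr^{\beta/2}$ with $\beta/2<\frac12$. So Theorem 1(c) gives (5.7) for the admissible function $\vartheta^{1/2}$. The argument below then gives (5.6) for $\vartheta^{1/2}$, and this implies (5.7) for $\vartheta$.

**The observables.** Fix $M'<M$ and define
$$G(s)=e^{-\Lambda s-1/(M'-s)}1_{\{s<M'\}},\qquad G_0(s)=e^{1/(s+M/2)}1_{\{s<-M/2\}} .$$
Then $G=\kappa^2$, $-G'=\Lambda G+\theta^2$, $G_0=\kappa_0^2$ and $-G_0'=\theta_0^2$, where $\kappa,\theta,\kappa_0,\theta_0$ are smooth and supported in $(-\infty,M)$. Below, these functions are evaluated at $S$. Put
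$$\mathcal G=\|\vartheta Gu\|_{\mathcal B^*}+\|\vartheta G_0u\|_{\mathcal B^*}.$$
This is finite because $z$ is not real. Any $G_1$ supported in $(-\infty,M')$ is a smooth multiple of $G$, so it suffices to prove $\mathcal G\le C$.

For $R\ge1$ introduce the weights
$$h=\vartheta(R)\psi_R,\qquad h_0=\vartheta(R)\frac r{(r^2+R^2)^{1/2}},\qquad\rho=r^{-1/2}h .$$
They satisfy $h\le h_0\le\vartheta$, $|h'|\le h/r$ and $(h_0^2)'=2\rho^2$. Since $\beta<1$,
$$\sup_{R\ge1}\|\rho g\|\asymp\|\vartheta g\|_{\mathcal B^*},\qquad\|O(\rho/r)u\|+\|O(\rho)f\|\le C. \tag{5.8}$$
Put $y=\rho Gu$ and $y_0=\rho G_0u$. By Lemma 9 and (5.8),
$$[y]+[y_0]+\|y-G\rho u\|+\|y_0-G_0\rho u\|\le C,\qquad\|y\|+\|y_0\|\le C\mathcal G. \tag{5.9}$$

Call a quantity *negligible* if it is bounded by $C(1+\mathcal G)$, uniformly in $R$, $z$ and $f$. Write $\simeq$ and $\succeq$ for $=$ and $\ge$ up to negligible terms. The terms
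$$\langle Gu,O(\vartheta^2)f\rangle,\qquad\langle Gu,O(\vartheta^2v)u\rangle,\qquad\langle\kappa u,O(\vartheta^2r^{-2})\theta u\rangle \tag{5.10}$$
are negligible, and so are their analogues with subscript $0$. For the second term this follows from $\|\vartheta vu\|_{\mathcal B}\le C\int_1^\infty\vartheta v$. For the third it follows from (5.7). In the second term $Gu$ absorbs one factor $\vartheta$. This is why we need only $\int\vartheta v<\infty$ rather than $\int\vartheta^2v<\infty$.

Let $N=1-\Lambda S_1$, so that $\frac34\le N\le\frac54$. Define the bounded nonnegative operators
$$P=GhNhG,\qquad P_0=G_0h_0^2G_0 .$$
Since $\operatorname{Im}\zeta<0$,
$$-\langle u,(\mathbf DP)u\rangle=2\operatorname{Im}\langle Pu,Ku\rangle\le2|\zeta|\,|\langle Pu,Kf\rangle|\simeq0. \tag{5.11}$$
The same holds for $P_0$.

**Lower bound for $P$.** We have
$$-\mathbf DP=-2\operatorname{Re}(GhNh\,\mathbf DG)+\Lambda Gh(\mathbf DS_1)hG-2\operatorname{Re}(GhN(\mathbf Dh)G). \tag{5.12}$$
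By (5.3) and (5.10), the expectation of the first term in $u$ is
$$\simeq2\operatorname{Re}\langle Gu,hNhr^{-1}Y(\Lambda G+\theta^2)u\rangle .$$
In the part containing $\theta^2$, keep one factor $\kappa$ on the far left and one factor $\theta$ on the far right, and reorder the others by Lemma 9. The error is of the third type in (5.10). Hence
$$\operatorname{Re}\langle\kappa^2u,hNhr^{-1}Y\theta^2u\rangle\simeq\langle y',Yy'\rangle\ge0,\qquad y'=N^{1/2}r^{-1/2}h\kappa\theta u. \tag{5.13}$$
For the other part, note that $2N-1\ge\frac12$, so
$$(2N-1)Y=(2N-1)^{1/2}Y(2N-1)^{1/2}+O(r^{-1}).$$
That part is therefore
$$\simeq2\Lambda\operatorname{Re}\langle y,NYy\rangle\succeq\Lambda\langle y,Yy\rangle\simeq\Lambda\langle y,r^{1/2}(\mathbf DS)r^{1/2}y\rangle .$$

The second term of (5.12) has expectation exactly $\Lambda\langle y,r^{1/2}(\mathbf DS_1)r^{1/2}y\rangle$. For the third, use $\mathbf Dh=S_{\nabla r}h'+O(hr^{-2})$. Its expectation is $\succeq-3\|S_{\nabla r}\|\,\|y\|^2$.

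Add the three terms and use (5.5), (5.9) and the choice of $\Lambda$. The result is
$$-\langle u,(\mathbf DP)u\rangle\succeq\|y\|^2+\Lambda\langle\rho u,(M^2-S^2)G^2\rho u\rangle\succeq\|y\|^2-C\|y_0\|^2. \tag{5.14}$$
The last step uses $(M^2-s^2)G(s)^2\ge-CG_0(s)^2$ on the compact spectrum of $S$.

**Lower bound for $P_0$.** The terms containing $\mathbf DG_0$ are $\succeq0$, by the argument for (5.13) with $h_0,1,\kappa_0,\theta_0$ in place of $h,N,\kappa,\theta$. Moreover
$$\mathbf D(h_0^2)=2\rho(S+S_1)\rho+O(\rho^2/r).$$
We have $S\le-M/2$ on the range of $G_0$, and $\|S_1\|\le M/4$ by (5.4). With (5.9), this gives
$$-\langle u,(\mathbf DP_0)u\rangle\succeq\tfrac M2\|y_0\|^2. \tag{5.15}$$

By (5.11), (5.14) and (5.15), $\|y\|^2+\|y_0\|^2\le C(1+\mathcal G)$. Taking the supremum over $R$ gives $\mathcal G^2\le C(1+\mathcal G)$. This proves (5.6).

### 5.4 From $S$ to $B$

Suppose first that $F$ is supported in $(-\infty,\sigma_0)$. Take $G_1$ as in (5.6), with $G_1=1$ on $(-\infty,M_1]$. By (5.6), (5.8) and Lemma 9, it remains to bound
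$$y=F(B)(1-G_1(S))\rho u$$
in $L^2$, uniformly in $R$. We have $[y]\le C$, and $y$ is within a bounded distance of $(1-G_1(S))F(B)\rho u$. Therefore
$$\langle y,S_Zy\rangle\ge(M_1-\|S_1\|)\|y\|^2-C(1+\|y\|).$$
Choose a cutoff $\tilde F$ with values in $[0,1]$ that vanishes on $\operatorname{supp}F$ and equals $1$ on $[\sigma_0,\infty)$. Then $B\le\sigma_0+(B-\sigma_0)\tilde F(B)$. The vector $\tilde F(B)Ky=[\tilde F(B),K]y$ has bounded norm, and $BK$ is bounded. Hence
$$\langle y,S_Zy\rangle=\langle Ky,BKy\rangle\le\sigma_0|\zeta|^2\|y\|^2+C(1+\|y\|).$$
By (5.4), these two inequalities give $\|y\|\le C$ for $z$ near $E$.

If $F$ is supported in $(\tilde\gamma,\infty)$, put $y=F(B)\rho u$. Choose $\tilde F$ with values in $[0,1]$, vanishing on $\operatorname{supp}F$ and equal to $1$ on $(-\infty,\tilde\gamma]$. Then $B\ge\tilde\gamma+(B-\tilde\gamma)\tilde F(B)$, and the same argument gives
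$$\|S_Z\|\,\|y\|^2\ge\langle Ky,BKy\rangle\ge\tilde\gamma|\zeta|^2\|y\|^2-C(1+\|y\|).$$
Again $\|y\|\le C$. This proves Theorem 2(a). ∎

## 6. Continuity and uniqueness

These deductions follow the scheme of [AIIS, §5.2]. We treat the upper sign.

**Proof of Theorem 2(b).** Take $B=B_{\nabla r}$. Let $\|\vartheta f\|_{\mathcal B}\le1$ and $\|\vartheta f'\|_{\mathcal B}\le1$, and put $u=\mathcal R(z)f$, $u'=\mathcal R(\bar z')f'$. Choose cutoffs with $F_-+F_+=1$, supported in $(-\infty,\gamma(I))$ and $(-\gamma(I),\infty)$ respectively. By part (a), $\vartheta F_-(B)u$ and $\vartheta F_+(B)u'$ are bounded in $\mathcal B^*$.

Let $\phi_1,\phi_2$ be fixed functions in $C_c^\infty((0,\infty))$, evaluated at $r/t$ with $t\ge\frac12$. Put $\vartheta(t)=\vartheta(1)$ for $t<1$. By Theorem 1(c) and Lemma 9,
$$\|\phi_1u'\|_{H^1}+\|\phi_2u\|_{H^1}\le Ct^{1/2},\qquad\|F_+(B)\phi_1u'\|+\|F_-(B)\phi_2u\|\le Ct^{1/2}/\vartheta(t).$$
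Inserting $1=F_-(B)+F_+(B)$ gives
$$|\langle\phi_1u',B^j\phi_2u\rangle|\le Ct/\vartheta(t),\qquad j=0,1. \tag{6.1}$$

Let $R=|z-z'|^{-1}$ and $\chi_R=\chi(r/R)$. Then
$$\langle f',\chi_Ru\rangle-\langle u',\chi_Rf\rangle=\langle u',[H,\chi_R]u\rangle+(z-z')\langle u',\chi_Ru\rangle .$$
The left side differs from $\langle f',(\mathcal R(z)-\mathcal R(z'))f\rangle$ by at most $C/\vartheta(R)$. Since $i[H,\chi_R]=\frac12(\chi_R'B+B\chi_R')$, (6.1) bounds the first term on the right by $C/\vartheta(R)$.

Decompose $\chi_R$ dyadically, at the scales $t=2^{-n}R\ge\frac12$, $n\ge0$. By (6.1) and $\beta<1$, the second term is at most $CR^{-1}\sum_tt/\vartheta(t)\le C/\vartheta(R)$. This proves the case $j=0$ of (b). The case $j=1$ follows from (4.7). ∎

**Proof of Theorem 2(c).** The terms of a convergent positive series can be multiplied by factors increasing slowly to infinity without losing convergence. So for any $f,f'\in\mathcal B$ there is an unbounded admissible $\vartheta$ with $\vartheta f,\vartheta f'\in\mathcal B$. Part (b) and Theorem 1(c) give the weak-$*$ limit. It lies in $H^1_{0,\rm loc}$ and solves the equation. Part (a) passes to the limit and gives the radiation condition, since $\vartheta^{-1}\mathcal B^*\subset\mathcal B_0^*$.

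For uniqueness, let $u\in L^2_{-s}$, $s\ge1$, be the difference of two solutions. Choose a small $\sigma>0$ and a cutoff $F$ with values in $[0,1]$ such that $F=1$ on $(-\infty,\sigma]$ and $F(B)u\in\mathcal B_0^*$.

For real, smooth, compactly supported $\phi=\phi(r)$, put $\Theta(r)=\int_r^\infty\phi^2$. The identity $\operatorname{Im}\langle\Theta u,(H-E)u\rangle=0$ gives $\langle\phi u,B_{\nabla r}\phi u\rangle=0$. By (2.1) and approximation, this also holds for $\phi=R^{-1/2}\psi_R^s$, and for this $\phi$ we have $\|\phi u\|_{H^1}\le C\|\phi u\|$.

Now use $B\ge\sigma+(B-\sigma)F(B)$, the bound $Z-\nabla r=O(r^{-1})$, and Lemma 9. We get
$$\|\phi u\|\le C\|\phi F(B)u\|+C\|r^{-1}\phi u\| .$$
Outside a fixed ball the last term is absorbed on the left. What remains on the right tends to zero as $R\to\infty$. So $u\in\mathcal B_0^*$. By (4.5), $u\in L^2$, and hence $u=0$. ∎

**Proof of Corollary 3.** The function $\vartheta(t)=t^\beta$ is admissible, so the Hölder estimate follows from Theorem 2(b) and Theorem 1(c). For the other estimate put $T=F(\pm B)\mathcal R(z)$, and apply Theorem 2(a) with the exponents $\beta\pm\epsilon$ for a small $\epsilon>0$. This gives
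$$\|1_j\,r^{\beta-1/2}\,T\,r^{-\beta-1/2}\,1_l\|\le C2^{-\epsilon|j-l|}.$$
Schur's test completes the proof. ∎

## 7. Proof of Theorem 4

Both examples are of Wigner–von Neumann type. Here $\mathcal T=\{0\}$, and we take $I=[\frac14,1]$.

**(a)** The nonincreasing function $v_1(t)=\min(v_0(t),1/t)$ is not integrable. Indeed, either it equals $v_0$ for large $t$, or $tv_1(t)\not\to0$. Choose a nonzero $\varphi\in C_c^\infty((0,1))$ with $\varphi\ge0$, and put
$$a(x)=\epsilon\bar\chi(x)\int v_1(x+s)\varphi(s)\,ds\qquad(x\ge0).$$
Then $a+|a'|\le C\epsilon v_1$, and $a$ is nonintegrable and eventually nonincreasing. Define an even $V$ and an odd $u$ by
$$2V=-2a\sin2x-a'\sin^2x+a^2\sin^4x,\qquad u=\sin x\,\exp\Big(-\int_0^xa(s)\sin^2s\,ds\Big)\qquad(x\ge0).$$
Differentiation gives $(H-\frac12)u=0$. For small $\epsilon$ we have $|V(x)|\le v_0(|x|)$. Both $u$ and $u'$ tend to zero, so they lie in $\mathcal B_0^*$.

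For any nonzero solution $\phi$ with energy $E\in I$, the function $e=|\phi'|^2+2E|\phi|^2$ satisfies $|e'|\le C\epsilon e/|x|$. For small $\epsilon$, therefore, $e$ is not integrable, and $\phi\notin L^2$. So $I$ contains no eigenvalue, and $u$ has $\alpha_0=0$. Thus Theorem 1(a) fails.

Theorem 1(c) would imply $\|\phi\|_{\mathcal B^*}\le C\|(H-\frac12)\phi\|_{\mathcal B}$ for $\phi=\chi(|x|/R)u$. The right side tends to zero as $R\to\infty$ and the left side does not. So Theorem 1(c) fails too.

**(b)** Let $V(x)=x^{-1-\mu}\cos2x$ for $x\ge1$, and $V=0$ otherwise. Since $V\in L^1$, there are no positive eigenvalues. For $\omega=1+i\epsilon$ with small $\epsilon\ge0$, the Jost solution at energy $\omega^2/2$ is $j_\omega=e^{i\omega x}h_\omega$, where
$$h_\omega(x)=1+\frac1{i\omega}\int_x^\infty(e^{2i\omega(y-x)}-1)V(y)h_\omega(y)\,dy .$$
Iterate once and integrate the oscillating terms by parts. Uniformly in $\epsilon$ and $x\ge1$,
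$$h_\omega=1+\frac{e^{-2ix}}{2i\omega}n_\epsilon(x)+O(x^{-2\mu}),\qquad n_\epsilon(x)=\int_0^\infty e^{-2\epsilon s}(x+s)^{-1-\mu}ds .$$
Here $0<n_\epsilon\le n_0=x^{-\mu}/\mu$. Since $\operatorname{Re}(1/\omega)>0$, for small $\epsilon>0$ we get
$$\operatorname{Re}\Big(2i\int_0^\infty j_1j_\omega\,dx\Big)\ge\int_1^\infty e^{-\epsilon x}(n_0-Cx^{-2\mu})\,dx-C\ge c_1\epsilon^{\mu-1}$$
with $c_1>0$. The differential equations give
$$(j_1j_\omega'-j_1'j_\omega)(0)=(\omega^2-1)\int_0^\infty j_1j_\omega\,dx ,$$
so this Wronskian has modulus at least $c_1\epsilon^\mu$.

For $x\le1$ write $j_\omega=A(\omega)(e^{i\omega x}+\varrho(\omega)e^{-i\omega x})$. Here $A$ and $\varrho$ are continuous, and $A(1)\ne0$ by conservation of current. The same Wronskian equals
$$A(1)A(\omega)\big(2i(\varrho(1)-\varrho(\omega))+O(\epsilon)\big).$$
Hence $|\varrho(\omega)-\varrho(1)|\ge c_2\epsilon^\mu$ with $c_2>0$.

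For $x,y<0$ the kernel of $\mathcal R(\omega^2/2)$ is $\frac i\omega\big(e^{i\omega|x-y|}+\varrho(\omega)e^{-i\omega(x+y)}\big)$. With $f=1_{[-1,0]}$ it follows that, for some $c_3>0$,
$$\big|\langle f,(\mathcal R(\omega^2/2)-\mathcal R(\tfrac12+i0))f\rangle\big|\ge c_3\epsilon^\mu .$$
So the Hölder estimate fails for every $\beta>\mu$.

Finally, suppose the radiation estimate of Corollary 3 held for some $\beta\in(\mu,1)$. The proof of Theorem 2(b) uses the condition $\int\vartheta v<\infty$ only through the bounds on $\vartheta F_-(B)u$ and $\vartheta F_+(B)u'$. Applied with $\vartheta(t)=t^\beta$ and $f'=f$, it would make this matrix element Hölder continuous of order $\beta$. This is a contradiction. ∎
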